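\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\fV}{{\mathfrak V}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}
\title[Finite Dimensionality of Minimal $ax+b$-Vessels]{An Elementary Proof of the Finite Dimensionality of Minimal $ax+b$-Vessels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shamovich and Vinnikov that a minimal $ax+b$-vessel with a finite dimensional input/output space and invertible $\sigma_2$ has a finite dimensional state space. The proof uses one norm inequality and linear algebra. It also gives an explicit bound on the dimension, and it removes one hypothesis from the version of the theorem for pairs of operators.
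\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation}

In the theory created by M. S. Liv\v{s}ic, a non-selfadjoint operator is studied through a colligation and its characteristic function, see \cite{BrLiv}. For several commuting operators one uses vessels, see the book \cite{LKMV}. E. Shamovich and V. Vinnikov \cite{SV} extended vessels to representations of real Lie algebras by bounded operators. Their main application concerns the Lie algebra of the $ax+b$ group, that is, the relation
\[
[A_1,A_2] = A_2.
\]
They proved in \cite[Sec.\ 3.2]{SV} that {\em a minimal $ax+b$-vessel with $\dim \cE < \infty$ and $\sigma_2$ invertible satisfies $\dim \cH < \infty$}. In their introduction the result is stated for a pair of operators that satisfies the relation above: if $A_2$ is completely non skew-selfadjoint, $A_2 + A_2^*$ has finite rank, and its range contains the range of $A_1 + A_1^*$, then the underlying space is finite dimensional.

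The only earlier proof known to us is the original one. It starts from the Kleinecke--Shirokov theorem \cite{Kl,Sh}, by which $A_2$ is quasinilpotent. The characteristic function of $A_2$ is then shown to map the solutions of one singular system of ODEs to those of another. An analysis of the monodromy rules out an essential singularity at the origin, so the function is rational. A realization theorem and the uniqueness theorem for minimal colligations complete the argument.

Our point is that all of these steps can be omitted, since $A_2$ is in fact {\em nilpotent}. The subspace that $A_2$ generates from a finite dimensional subspace is therefore finite dimensional, and it only remains to see that this subspace is the whole state space.

Both ingredients are known. The nilpotency is a classical fact, and the estimate that proves it is the one H. Wielandt \cite{Wie} used for the relation $[A,B] = I$; see \cite{Sta} for recent related results on matrices. The observation that $A_2$ alone generates the principal subspace when $\sigma_2$ is invertible is due to Shamovich and Vinnikov \cite[Sec.\ 1.4]{SV}, and the subspace in our proof for pairs of operators is the classical principal subspace of a colligation \cite{BrLiv}. Our contribution is to notice that these facts together already give the theorem. We prove everything that we use.

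\subsection*{Structure of the Paper}

In Subsection \ref{subsec:defs} we recall the definitions. Subsection \ref{subsec:proof} contains the entire proof. The statement for vessels is Theorem \ref{thm:vessel}, and the statement for pairs of operators is Theorem \ref{thm:pair}, where no assumption on $A_1 + A_1^*$ is needed.

Section \ref{sec:examples} is not used in the proof. It shows by examples that the dimension cannot be bounded in terms of $\dim \cE$ alone, and that the assumption on $\sigma_2$ cannot be dropped.

\section{Operator Vessels for the $ax+b$ Group} \label{sec:vessels}

\subsection{Definitions} \label{subsec:defs}

All Hilbert spaces are complex and all operators are bounded. We write $\cL(\cH,\cE)$ for the operators from $\cH$ to $\cE$, and $\cL(\cH)$ when $\cE = \cH$. The following definitions are those of \cite{SV}, written in a basis of the Lie algebra.

\begin{dfn} \label{dfn:vessel}
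An $ax+b$-vessel is a collection
\[
\fV = \left(\cH,\cE,A_1,A_2,\Phi,\sigma_1,\sigma_2,\gamma,\gamma_*\right),
\]
where $\cH$ and $\cE$ are Hilbert spaces, $A_1, A_2 \in \cL(\cH)$, $\Phi \in \cL(\cH,\cE)$, and $\sigma_1,\sigma_2,\gamma,\gamma_* \in \cL(\cE)$ with $\sigma_1, \sigma_2$ selfadjoint, such that:
\begin{align}
\label{eq:comm} & A_1 A_2 - A_2 A_1 = A_2, \\
\label{eq:input} & \sigma_1 \Phi A_2^* - \sigma_2 \Phi A_1^* = \gamma \Phi, \\
\label{eq:output} & \sigma_1 \Phi A_2 - \sigma_2 \Phi A_1 = \gamma_* \Phi, \\
\label{eq:coll} & A_j + A_j^* = \Phi^* \sigma_j \Phi, \quad j = 1,2, \\
\label{eq:linkage} & \gamma + \gamma_* = \sigma_1 \Phi \Phi^* \sigma_2 - \sigma_2 \Phi \Phi^* \sigma_1, \\
\label{eq:real} & \gamma + \gamma^* = -\sigma_2, \quad \gamma_* + \gamma_*^* = \sigma_2.
\end{align}
The principal subspace $\cP$ is the smallest closed subspace of $\cH$ that contains $\Phi^* \cE$ and is invariant under $A_1$ and $A_2$. The vessel is minimal if $\cP = \cH$.
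\end{dfn}

Of these conditions, the proof uses only \eqref{eq:comm} and \eqref{eq:input}.

\begin{dfn}
An operator is completely non skew-selfadjoint if it has no non-zero reducing subspace on which it is skew-selfadjoint.
\end{dfn}

\subsection{Finite Dimensionality} \label{subsec:proof}

Throughout this subsection we set
\[
N = \lfloor 2 \|A_1\| \rfloor + 1.
\]
We begin with Wielandt's estimate.

\begin{lem} \label{lem:nilpotent}
Let $A_1, A_2 \in \cL(\cH)$ satisfy \eqref{eq:comm}. Then
\begin{equation} \label{eq:powers}
A_1 A_2^k = A_2^k (A_1 + k I), \quad k \geq 0,
\end{equation}
and $A_2^N = 0$.
\end{lem}
\begin{proof}
Iterating $A_1 A_2 = A_2 (A_1 + I)$ gives \eqref{eq:powers}. Hence
\[
N \|A_2^N\| = \|A_1 A_2^N - A_2^N A_1\| \leq 2 \|A_1\| \, \|A_2^N\|.
\]
Since $N > 2\|A_1\|$, this forces $A_2^N = 0$.
\end{proof}

We can now prove the main result.

\begin{thm} \label{thm:vessel}
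Let $\fV$ be a minimal $ax+b$-vessel with $\dim \cE < \infty$ and $\sigma_2$ invertible. Then $\dim \cH \leq N \dim \cE < \infty$.
\end{thm}
\begin{proof}
Let $\cM = \sum_{k=0}^{N-1} A_2^k \Phi^* \cE$. This subspace has dimension at most $N \dim \cE$, so it is closed. It contains $\Phi^* \cE$, and it is invariant under $A_2$ because $A_2^N = 0$. The adjoint of \eqref{eq:input} reads
\[
A_1 \Phi^* = \left(A_2 \Phi^* \sigma_1 - \Phi^* \gamma^*\right) \sigma_2^{-1},
\]
so $A_1 \Phi^* \cE \subseteq \cM$. By \eqref{eq:powers}, for every $k \geq 0$,
\[
A_1 A_2^k \Phi^* \cE = A_2^k (A_1 + k I) \Phi^* \cE \subseteq A_2^k \cM \subseteq \cM.
\]
Thus $\cM$ is invariant under $A_1$ as well, and minimality gives $\cM = \cH$.
\end{proof}

The statement for pairs of operators follows in the same way, with no need to construct a vessel.

\begin{thm} \label{thm:pair}
Let $A_1, A_2 \in \cL(\cH)$ satisfy $[A_1,A_2] = A_2$. Suppose that $A_2$ is completely non skew-selfadjoint and that $R = A_2 + A_2^*$ has finite rank $r$. Then $\dim \cH \leq N r < \infty$.
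\end{thm}
\begin{proof}
Let $\cM = \sum_{k=0}^{N-1} A_2^k R \cH$, a subspace of dimension at most $N r$. It is invariant under $A_2$ by Lemma \ref{lem:nilpotent}. It contains $R\cH$, so it is also invariant under $A_2^* = R - A_2$. Hence $\cM^{\perp}$ reduces $A_2$. Since $\cM^{\perp} \subseteq (R \cH)^{\perp} = \ker R$, the operator $A_2$ is skew-selfadjoint on $\cM^{\perp}$. Therefore $\cM^{\perp} = 0$ and $\cM = \cH$.
\end{proof}

\begin{rem}
The hypothesis $(A_1 + A_1^*) \cH \subseteq (A_2 + A_2^*) \cH$ of \cite{SV} was not used in Theorem \ref{thm:pair}. In particular $A_1 + A_1^*$ is not assumed to have finite rank.
\end{rem}

\section{Examples} \label{sec:examples}

\subsection{Polynomials on an Interval}

Every finite dimension occurs in Theorem \ref{thm:vessel}, already for $\dim \cE = 2$.

\begin{ex}
Fix $n \geq 1$. Let $\cH$ be the space of polynomials of degree less than $n$, with the inner product of $L^2(-1,1)$, and let $\cE = \CC^2$. Set
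\[
A_1 f = -t f' - \tfrac{1}{2} f, \quad A_2 f = f', \quad \Phi f = \begin{pmatrix} f(1) \\ f(-1) \end{pmatrix},
\]
\[
\sigma_1 = -I, \quad \sigma_2 = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \quad \gamma_* = \tfrac{1}{2} \sigma_2,
\]
and define $\gamma$ by \eqref{eq:linkage}. Conditions \eqref{eq:comm} and \eqref{eq:output} are checked by substitution. Condition \eqref{eq:coll} follows by integrating $-(t f \bar{g})'$ and $(f \bar{g})'$ over $[-1,1]$. By \eqref{eq:coll} and \eqref{eq:linkage}, the left hand sides of \eqref{eq:input} and \eqref{eq:output} add up to $(\gamma + \gamma_*) \Phi$, so \eqref{eq:input} holds. Finally, \eqref{eq:real} holds because the right hand side of \eqref{eq:linkage} is skew-selfadjoint.

This vessel is minimal. Indeed, $\cP^{\perp}$ lies in $\ker \Phi$ and is invariant under $A_2^*$. Since $A_2 = -A_2^*$ on $\ker \Phi$, it is invariant under differentiation. Thus a polynomial in $\cP^{\perp}$ vanishes at $1$ together with all of its derivatives, and so it is zero.
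\end{ex}

\subsection{The Volterra Operator}

Theorem \ref{thm:vessel} fails without the assumption on $\sigma_2$, even if $\sigma_1$ is invertible.

\begin{ex}
Let $\cH = L^2(0,1)$, $\cE = \CC$, and
\[
(A_1 f)(t) = \int_0^t f(s)\, ds, \quad A_2 = 0, \quad \Phi f = \int_0^1 f(s)\, ds.
\]
Take $\sigma_1 = 1$ and $\sigma_2 = \gamma = \gamma_* = 0$. Then $A_1 + A_1^* = \Phi^* \Phi$, and the other conditions of Definition \ref{dfn:vessel} hold trivially. The subspaces $A_1^k \Phi^* \cE$, $k \geq 0$, span the polynomials. Hence the vessel is minimal, although $\dim \cH = \infty$.
\end{ex}

\end{document}
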